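\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ccF}{\mathscr{F}}
\newcommand{\wq}{\widetilde{w}}
\newcommand{\sm}{\smallsetminus}
\def\rmlabel{\upshape({\itshape\roman*\,})}

\begin{document}

\title[The weighted Andr\'asfai-Erd\H{o}s-S\'os theorems]
{A short proof of the weighted Andr\'asfai-Erd\H{o}s-S\'os theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C35, 05C22}
\keywords{Weighted graphs, minimum degree, Andr\'asfai-Erd\H{o}s-S\'os theorem}

\begin{abstract}
L\"uders and Reiher found the optimal minimum degree conditions under which the
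weighted graphs arising in the Ramsey-Tur\'an problem for cliques map
homomorphically to the extremal configuration. We give a short, self-contained
proof of their two theorems. The homomorphism is obtained by grouping together
vertices with almost the same neighbourhood.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simple graphs}
By Tur\'an's theorem~\cite{Turan}, the densest $K_{r+1}$-free graphs of a given
order are $r$-partite. Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES} determined how
large a minimum degree is needed to force the same structure.

\begin{thm}[Andr\'asfai, Erd\H{o}s, and S\'os]\label{thm:AES}
If $r\ge 2$, then every $K_{r+1}$-free graph $H$ of order $n$ with
$\delta(H)>\frac{3r-4}{3r-1}n$ is $r$-partite.
\end{thm}

Further proofs are due to Brandt~\cite{Brandt}, who analyses an edge-maximal
$K_{r+1}$-free graph, and to Liu, Ren, and Wang~\cite{LRW}, who obtain a stronger
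statement by induction on~$r$.

\subsection{Weighted graphs}
We use the terminology of~\cite{LR}. A \emph{coloured graph} $G=(V,w)$ is a finite
nonempty set $V$ with a symmetric weight function $w\colon V^2\to\{0,1,2\}$ that
vanishes on the diagonal. Edges of weight $0$, $1$, and $2$ are called
\emph{green}, \emph{blue}, and \emph{red}. In line with $w(x,x)=0$ we count every
vertex among its own green neighbours. The \emph{degree} of $x$ is
$d(x)=\sum_{y\in V}w(x,y)$, and $\delta(G)$ is the smallest degree.

A \emph{homomorphism} between coloured graphs is a map of the vertex sets that
decreases the weight of no pair. We say that $G$ \emph{contains} $F$ if there is an
injective homomorphism from $F$ to $G$, and that $G$ is \emph{$F$-free} otherwise.
The red and the blue clique of order $k$ are denoted by $RK_k$ and $BK_k$, and
$RK_k^-$ has one blue edge and is otherwise red. Thus $G$ contains $BK_k$ precisely
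if some $k$ of its vertices span no green edge.

\begin{dfn}
For $1\le i\le t/2$ let $G_{t,i}$ be the coloured graph on $t-i$ vertices in which
$i$ vertices form a red clique and all other edges are blue. A coloured graph is
\emph{$\ccF_t$-free} if it contains no member of
$\ccF_t=\{G_{t,i}\colon 1\le i\le t/2\}$.
\end{dfn}

These families come from the work of Erd\H{o}s, Hajnal, S\'os, and
Szemer\'edi~\cite{EHSS} on the Ramsey-Tur\'an density of $K_t$. The asymptotically
densest $\ccF_{2r+1}$-free coloured graphs are balanced blow-ups of $RK_r$. For
$\ccF_{2r}$ they are blow-ups of $RK_r^-$ with class sizes in the ratio
$2:2:3:\dots:3$, the two small classes being joined in blue. Stability for these
problems was used in~\cite{LR-a} to determine the Ramsey-Tur\'an density function
of cliques near zero.

\subsection{Results}
We reprove the two main results of L\"uders and Reiher~\cite{LR}.

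\begin{thm}\label{thm:odd}
For $r\ge 2$, every $\ccF_{2r+1}$-free coloured graph $G$ of order $n$ with
$\delta(G)>\frac{6r-8}{3r-1}n$ has a homomorphism to $RK_r$. That is, $V(G)$ splits
into $r$ green cliques.
\end{thm}

\begin{thm}\label{thm:even}
For $r\ge 3$, every $\ccF_{2r}$-free coloured graph $G$ of order $n$ with
$\delta(G)>\frac{14r-24}{7r-5}n$ has a homomorphism to $RK_r^-$. That is, $V(G)$
splits into green cliques $W_1,\dots,W_r$ with no red edge between $W_1$ and~$W_2$.
\end{thm}

Both constants are best possible, as shown in~\cite{LR}. The even case is the hard
one, and the only earlier proof we know is the original. It passes to an
edge-maximal graph, shows that each non-red edge lies in the red neighbourhood of
an $RK_{r-2}$, excludes triangles with exactly one red edge by a long case analysis
with specially chosen weights, and ends with an application of
Theorem~\ref{thm:AES}.

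Our proof of Theorem~\ref{thm:even} needs none of these steps. It rests on the fact
that each vertex of each copy of $RK_r^-$ has many substitutes. With
$\nu=n/(7r-5)$, this implies that two vertices whose neighbourhoods differ in at
most $4\nu$ places in fact differ in fewer than $2\nu$ places. So being close is an
equivalence relation, and its classes turn out to be $W_1,\dots,W_r$. The same idea
proves Theorem~\ref{thm:AES} in a few lines, so no outside result is required.

Several ingredients are not new. From~\cite{LR} we take the weighted degree
count~\eqref{eq:count}, the plan of first excluding $BK_{r+1}$, and the reduction
of Theorem~\ref{thm:odd} to Theorem~\ref{thm:AES}. The first assertion of
Lemma~\ref{lem:blue} follows from \cite[Lemma~2.1]{LR}, and the exclusion of
cost~$7$ in Lemma~\ref{lem:frame} corresponds to \cite[Lemma~4.5]{LR}; we prove both
differently. Sorting vertices by their edges to a fixed clique is standard in
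stability arguments. Vertices with similar neighbourhoods have been grouped
together in related problems, for instance by Oberkampf and Schacht~\cite{OS} and
by Hou, Liu, and Zhao~\cite{HLZ}.

\section{Excluding blue cliques}

Let $G=(V,w)$ be a coloured graph of order $n$ and put $\wq=2-w$. Once positive
weights $\gamma_q$ have been assigned to the vertices of a set $Q\subseteq V$, we
call $c(v)=\sum_{q\in Q}\gamma_q\wq(v,q)$ the \emph{cost} of a vertex $v\in V$. So a
green neighbour $q$ of $v$ contributes $2\gamma_q$, a blue one $\gamma_q$, and a red
one nothing. Changing the order of summation gives
\begin{equation}\label{eq:count}
  \sum_{v\in V}c(v)=\sum_{q\in Q}\gamma_q\bigl(2n-d(q)\bigr)
  \le\bigl(2n-\delta(G)\bigr)\sum_{q\in Q}\gamma_q\,.
\end{equation}
The following lemma comes from applying this twice to a single clique.

\begin{lemma}\label{lem:blue}
Let $t\ge 5$ and $r=\lfloor t/2\rfloor$. Every $\ccF_t$-free coloured graph $G$ of
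order $n$ with $\delta(G)>\bigl(2-\frac{12}{3t-5}\bigr)n$ is $BK_{r+1}$-free. If $t$
is even, then some $r$ vertices of $G$ induce an~$RK_r^-$.
\end{lemma}

\begin{proof}
Among the largest vertex sets spanning no green edge, let $Y$ be one with the
fewest blue edges. Let $B$ be the simple graph formed by the blue edges on $Y$. Its
independent sets are red cliques, so its independence number satisfies
\begin{equation}\label{eq:free}
  |Y|+\alpha(B)\le t-1\,;
\end{equation}
otherwise $Y$ would contain $G_{t,i}$ for $i=\min\{\alpha(B),r\}$. Every vertex $v$
has a green neighbour in $Y$, because $|Y|$ is maximal. Moreover,
\begin{equation}\label{eq:swap}
  \parbox{0.8\textwidth}{\itshape if $y$ is the only green neighbour of $v$ in $Y$,
  then $v$ has at least $d_B(y)$ blue neighbours in $Y$,}
\end{equation}
since otherwise replacing $y$ by $v$ would reduce the number of blue edges.

Give $y\in Y$ the weight $4$, $3$, or $2$ according as $d_B(y)$ is $0$, $1$, or at
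least $2$. Then every vertex has cost at least $8$. This is clear if it has two
green neighbours in $Y$, and if it has only one, $y$, then by~\eqref{eq:swap} its
cost is at least $2\gamma_y+2d_B(y)\ge 8$. If $B$ has $a$ isolated vertices and
$\ell$ leaves, the total weight is $2|Y|+2a+\ell$, and~\eqref{eq:count} yields
\begin{equation}\label{eq:first}
  |Y|+a+\tfrac{\ell}{2}>\tfrac{3t-5}{3}>t-2\,.
\end{equation}
Together with~\eqref{eq:free} this shows $\alpha(B)<a+\frac{\ell}{2}+1$.

A component of $B$ with at most two vertices contributes $1$ both to $\alpha(B)$ and
to $a+\frac{\ell}{2}$. A larger component with $k$ leaves has an independent set of
size at least $\frac k2+1$: take its leaves if $k\ge 2$, the leaf and a vertex not
adjacent to it if $k=1$, and any vertex if $k=0$. Hence there is no larger
component. So $B$ consists of $a$ isolated vertices and $p=\frac{\ell}{2}$ disjoint
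edges, and \eqref{eq:free} and~\eqref{eq:first} give $2a+3p=t-1$.

Now give the isolated vertices weight $3$ and the other vertices of $Y$ weight $2$.
Two green neighbours still cost at least $8$, and $2\gamma_y+2d_B(y)=6$ for all
$y\in Y$. So every vertex has cost at least $6$, and~\eqref{eq:count} yields
$2(3a+4p)>3t-5$. Therefore
\[
  p=3(2a+3p)-2(3a+4p)<2\,.
\]
By parity, $(a,p)=(r,0)$ if $t$ is odd and $(a,p)=(r-2,1)$ if $t$ is even. In both
cases $|Y|=r$, and in the second case $Y$ induces an $RK_r^-$.
\end{proof}

\section{The proof of Theorem~\ref{thm:odd}}

We first prove Theorem~\ref{thm:AES}. The argument is also a model for the next
section.

\begin{proof}[Proof of Theorem~\ref{thm:AES}]
Put $\nu=n/(3r-1)$ and $M(v)=V(H)\sm N(v)$, so that $|M(v)|<3\nu$ for every $v$. The
common neighbourhood of any $K_{r-1}$ is an independent set with more than
$n-3(r-1)\nu=2\nu$ vertices. Write $u\sim v$ if $N(u)\cap N(v)$ contains a
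$K_{r-1}$. In that case $u$ and $v$ are nonadjacent and $|M(u)\cap M(v)|>2\nu$,
whence $|M(u)\sm M(v)|<\nu$.

Conversely, $|M(u)\cup M(v)|<5\nu$ implies $u\sim v$: when we choose the $K_{r-1}$
greedily, fewer than $5\nu+3(r-2)\nu=n$ vertices are unavailable at each step. So
$\sim$ is reflexive. It is also transitive, as $u\sim x\sim v$ gives
$|M(u)\cup M(v)|<|M(x)|+2\nu<5\nu$. The equivalence classes are independent, and
each contains the common neighbourhood of a $K_{r-1}$ and thus more than $2\nu$
vertices.

By reflexivity $H$ has a clique $\{q_1,\dots,q_r\}$. The sets $M(q_i)$ cover $V(H)$
and their sizes add up to less than $n+\nu$, so fewer than $\nu$ vertices lie in
more than one of them. Each of the other vertices is equivalent to some $q_i$.
Hence every class contains some~$q_i$, and there are at most $r$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For $t=2r+1$ we have $2-\frac{12}{3t-5}=\frac{6r-8}{3r-1}$. By
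Lemma~\ref{lem:blue}, the blue and red edges of $G$ form a $K_{r+1}$-free graph.
Its minimum degree is at least $\delta(G)/2>\frac{3r-4}{3r-1}n$, so it is
$r$-partite by Theorem~\ref{thm:AES}.
\end{proof}

\section{The proof of Theorem~\ref{thm:even}}

Fix $r\ge 3$ and $G=(V,w)$ as in Theorem~\ref{thm:even}, and define $\nu$ by
$n=(7r-5)\nu$. The degree condition reads
\[
  2n-\delta(G)<14\nu\,.
\]
Since $\frac{14}{7r-5}<\frac{12}{6r-5}$, Lemma~\ref{lem:blue} shows that $G$ is
$BK_{r+1}$-free and has an induced $RK_r^-$. Moreover $G$ is $RK_r$-free, because
$RK_r=G_{2r,r}$.

\begin{dfn}
A \emph{frame} is a sequence $K=(q_1,\dots,q_r)$ of distinct vertices such that
$q_1q_2$ is blue and all other edges $q_iq_j$ are red. Let $T_i(K)$ be the set of
vertices whose substitution for $q_i$ yields a frame, and let
$X(K)=V\sm\bigcup_{i}T_i(K)$. We write $c_K(v)$ for the cost of $v$ when
$q_1,\dots,q_r$ receive the weights $\gamma_1=\gamma_2=2$ and
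$\gamma_3=\dots=\gamma_r=3$.
\end{dfn}

The set $T_i(K)$ contains $q_i$. It is a green clique, for a non-green edge in it
would form a $BK_{r+1}$ with the vertices $q_j$, $j\ne i$. So every $v\in T_i(K)$ has
$q_i$ as its only green neighbour in $K$, and $c_K(v)=6$. In particular, the sets
$T_i(K)$ are pairwise disjoint. We show next that they are large and cover almost
everything.

\begin{lemma}\label{lem:frame}
Every frame $K$ satisfies $|X(K)|<\nu$ and $|T_i(K)|>2\gamma_i\nu$ for all
$i\in[r]$. Furthermore, $c_K(v)\ge 8$ for all $v\in X(K)$.
\end{lemma}

\begin{proof}
Put $s(v)=\sum_{j=2}^r\wq(v,q_j)$. As $G$ is $RK_r$-free, $s(v)\ge 1$ for every
$v\in V$. The set $S=\{v\colon s(v)=1\}$ is the disjoint union of $S_2,\dots,S_r$,
where $S_j$ consists of the vertices joined in blue to $q_j$ and in red to the rest
of $\{q_2,\dots,q_r\}$. Note that $S_2=T_1(K)$ and $S\sm S_2\subseteq X(K)$.
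By~\eqref{eq:count},
\[
  2n-|S|\le\sum_{v\in V}s(v)<14(r-1)\nu=2n-4\nu\,,
  \qquad\text{so}\qquad |S|>4\nu\,.
\]

Let $v\in X(K)$. Since $G$ is $BK_{r+1}$-free, $v$ has a green neighbour $q_i$. If
$i\ge 3$, then $v\notin T_i(K)$ means that $v$ has a second non-red neighbour in
$K$, and $c_K(v)\ge 6+2=8$. If $i=1$, then either $s(v)\ge 2$ and
$c_K(v)\ge 4+4=8$, or $v\in S\sm S_2$ and $c_K(v)=7$. The case $i=2$ is symmetric.
So all vertices of $X(K)$ have cost at least $7$, while~\eqref{eq:count} gives
\begin{equation}\label{eq:excess}
  \sum_{v\in X(K)}\bigl(c_K(v)-6\bigr)=\sum_{v\in V}c_K(v)-6n
  <14(3r-2)\nu-6n=2\nu\,.
\end{equation}
Thus $|X(K)|<2\nu$ and, in particular, $|S\sm S_2|<2\nu$.

Suppose that there is a vertex $v\in S_j$ with $j\ge 3$. Then $v,q_2,\dots,q_r$ can
be arranged into a frame beginning with $v,q_j$. For this frame the bound just
proved says $|S\sm S_j|<2\nu$. As $S_2$ and $S_j$ are disjoint, we get $|S|<4\nu$, a
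contradiction. Hence $S=S_2=T_1(K)$, and $|T_1(K)|>4\nu$. By symmetry
$|T_2(K)|>4\nu$. It also follows that cost~$7$ does not occur, so $c_K(v)\ge 8$ on
$X(K)$, and~\eqref{eq:excess} now yields $|X(K)|<\nu$.

Finally, let $i\ge 3$. The quantity $c_K(v)-3\wq(v,q_i)$ equals $0$ on $T_i(K)$,
equals $6$ on the other sets $T_j(K)$, and is at least $2$ on $X(K)$.
Applying~\eqref{eq:count} to $K$ without $q_i$ we obtain
\[
  6\bigl(n-|T_i(K)|\bigr)-4|X(K)|<14(3r-5)\nu=6n-40\nu\,,
\]
and therefore $|T_i(K)|>6\nu$.
\end{proof}

The lower bound on $|T_i(K)|$ has two consequences. Here is the first.

\begin{lemma}\label{lem:cover}
Every vertex belongs to a frame.
\end{lemma}

\begin{proof}
Given $v$, choose a frame $K$ minimising $c_K(v)$. Each $u\in T_i(K)$ can be
substituted for $q_i$, so $\wq(v,u)\ge\wq(v,q_i)$. Consequently,
\[
  14\nu>\sum_{u\in V}\wq(v,u)\ge\sum_{i=1}^r|T_i(K)|\,\wq(v,q_i)\ge 2\nu\,c_K(v)\,.
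\]
Thus $c_K(v)<7$, which means that $v$ lies in some $T_i(K)$.
\end{proof}

The second is that \emph{any prescribed entries of a frame can be moved out of a
given set $Z$ with $|Z|\le 4\nu$, while the other entries stay fixed}. Indeed, we
replace them one at a time; at each step we have a frame, and the entry in question
has more than $4\nu$ substitutes. We apply this to the sets
\[
  \Delta(u,v)=\{x\in V\colon w(u,x)\ne w(v,x)\}\,.
\]

\begin{lemma}\label{lem:gap}
Let $u,v\in V$.
\begin{enumerate}[label=\rmlabel]
\item\label{it:close} If $u$ is the $i$-th entry of a frame $K$ and $v\in T_i(K)$,
  then $|\Delta(u,v)|<2\nu$.
\item\label{it:gap} If $|\Delta(u,v)|\le 4\nu$, then $|\Delta(u,v)|<2\nu$ and
  $w(u,v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:close}, let $K'$ arise from $K$ by substituting $v$ for $u$. Every
vertex $x$ outside $X(K)\cup X(K')$ satisfies $c_K(x)=6=c_{K'}(x)$ and hence
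$w(u,x)=w(v,x)$. So $|\Delta(u,v)|\le|X(K)|+|X(K')|<2\nu$.

For~\ref{it:gap}, take a frame containing $u$, say as its $i$-th entry, and move
all other entries out of $\Delta(u,v)$. The resulting frame $K$ has $v\in T_i(K)$.
Now~\ref{it:close} applies, and $w(u,v)=0$ because $T_i(K)$ is a green clique.
\end{proof}

It remains to read off the partition.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Write $u\sim v$ if $|\Delta(u,v)|<2\nu$. Since
$\Delta(u,v)\subseteq\Delta(u,x)\cup\Delta(x,v)$ for every $x$,
Lemma~\ref{lem:gap}\ref{it:gap} shows that $\sim$ is an equivalence relation whose
classes are green cliques. Fix a frame $K=(q_1,\dots,q_r)$ and let $W_i$ be the
class of $q_i$. These $r$ classes are distinct, as $K$ spans no green edge.

By Lemma~\ref{lem:cover}, any vertex $v$ is an entry of a frame $K'$, say the $j$-th
one. Since $|T_j(K')|>|X(K)|$, some $u\in T_j(K')$ lies in a set $T_i(K)$, and
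Lemma~\ref{lem:gap}\ref{it:close} gives $v\sim u\sim q_i$. Hence
$V=W_1\cup\dots\cup W_r$.

Finally, let $u\in W_1$ and $v\in W_2$. Keeping $q_1$ and $q_2$ fixed, move
$q_3,\dots,q_r$ out of the set $\Delta(u,q_1)\cup\Delta(v,q_2)$, which has fewer
than $4\nu$ elements. The new entries form an $RK_{r-2}$ that is joined in red to
$q_1$ and $q_2$, and therefore also to $u$ and $v$. As $G$ is $RK_r$-free, the edge
$uv$ is not red.
\end{proof}

\end{document}
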